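\documentclass[a4paper]{article}
\usepackage[a4paper,left=2.5cm,bottom=2cm,right=2.5cm,top=2cm]{geometry}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{The price of an unspecified jump part of infinite variation in the estimation of a diffusion coefficient.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A jump diffusion is observed at $n$ equidistant times of a fixed interval. Its diffusion coefficient depends on a parameter, while in the jump part $\int\gamma\,dL$ both the process $\gamma$ and the law of the L\'evy process $L$ are unknown. For unknown jumps of infinite variation, earlier estimators reach the rate $\sqrt n$ only when the small jumps are close to stable ones. We remove this hypothesis. An expansion of truncated squared increments shows that the whole L\'evy measure acts as one scalar nuisance parameter. We compute the resulting local minimax bound and build an estimator that attains it. If $\gamma$ is known, an upper bound $r<2$ on the jump activity is all that is asked of $L$. If $\gamma$ is unknown, the same variance is attained when the activity is also bounded below by some $\alpha>2r-2$, whereas for $\alpha<2r-2$ the rate $\sqrt n$ cannot be attained uniformly.
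\end{abstract}

\section{Introduction}
This paper is about the estimation of the diffusion coefficient of a process whose jump part is unknown and may have infinite variation. The question is natural in finance, where the volatility is often given a parametric form while little is known about the small jumps. We observe, at the times $t_i=i/n$, $0\le i\le n$, a solution of
\begin{equation}\label{eq:model}
X_t=x_0+\int_0^t b_s\,ds+\int_0^t a(X_s,\theta)\,dW_s+\int_0^t\gamma_{s-}\,dL_s ,
\end{equation}
where $W$ is a Brownian motion and $L$ is a pure jump L\'evy process with L\'evy measure $F$. The parameter of interest is $\theta\in\R^p$. We write $c=a^2$ and denote by a dot the gradient in $\theta$.

Without jumps, the best rate is $\sqrt n$ and the best conditional covariance is the inverse of
$$I:=\frac12\int_0^1\frac{\dot c\,\dot c^{\top}}{c^2}(X_t,\theta)\,dt$$
(see \cite{GCJ}, \cite{Gobet}). Jumps of finite activity can be filtered by discarding the large increments (\cite{Mancini}, \cite{SY}). In the ergodic case this is shown to be efficient in \cite{OU}.

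The picture is different for jumps of infinite variation. For constant coefficients, A\"it-Sahalia and Jacod \cite{AJ} showed that nothing is lost if $F$ is known, and they set up the semiparametric problem in which it is not. Jacod and Reiss \cite{JR} proved that, if one only has a bound on $\int(|z|^r\wedge1)F(dz)$ for some $r\in(1,2)$, the best rate for a constant volatility is $(n\log n)^{(2-r)/2}$. The methods that reach or approach $\sqrt n$ suppose that the small jumps are those of one or several stable processes, up to a small remainder. This is the case in \cite{JT}, \cite{AG} and \cite{BFH} for the integrated volatility, and in \cite{Mies}, \cite{BC} and \cite{Cheng} for parametric models. Boniece, Figueroa-L\'opez and Han \cite[Section 2]{BFH} ask how far such assumptions can be weakened. For the model \eqref{eq:model} with $F$ unspecified, we know of no earlier determination of the optimal rate or of the optimal variance. This is the problem that we solve.

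We start from an idea of Amorino and Gloter \cite{AG}. For locally stable jumps of index $\alpha_0$, they show that the bias of $\sum_i f(X_{t_i})(\Delta X_i)^2\varphi(n^{\beta}\Delta X_i)$, where $\Delta X_i=X_{t_{i+1}}-X_{t_i}$ and $\varphi$ is a smooth cutoff, is proportional to
$$\int_\R\varphi(y)|y|^{1-\alpha_0}dy\ \times\ \int_0^1f(X_t)|\gamma_t|^{\alpha_0}dt .$$
They cancel the first factor by adding to $\varphi$ a suitable multiple of a function that vanishes near the origin. For a general $F$ the bias is not a product, and by \cite{JR} no choice of cutoff removes it. Both parts of their idea can nevertheless be kept. The product form returns, for every $F$, if the threshold is proportional to $\gamma_{t_i}$ and the cutoff is corrected for the Brownian blur. The second factor is then $\int f(X_t)\gamma_t^2dt$, and we cancel it through the weight $f$. When $\gamma$ is unknown, the threshold has to follow it with some error. The device of \cite{AG} then serves to cancel the derivative of the bias with respect to the threshold.

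The main result is that the efficient information for $\theta$ is
\begin{equation}\label{eq:J}
J:=I-\frac12\Big(\int_0^1\frac{\gamma_t^4}{c^2}\,dt\Big)^{-1}\Big(\int_0^1\frac{\gamma_t^2\,\dot c}{c^2}\,dt\Big)\Big(\int_0^1\frac{\gamma_t^2\,\dot c}{c^2}\,dt\Big)^{\top},
\end{equation}
with $c$ and $\dot c$ evaluated at $(X_t,\theta)$. This is the information left when the squared volatility is $c+\kappa\gamma^2$ and $\kappa$ is an unknown real number. If $J$ is invertible, our estimator has rate $\sqrt n$ and conditional covariance $J^{-1}$, and no estimator does better in the local minimax sense. We need no density, symmetry or regular variation of $F$. The process $\gamma$ may be random and unobserved, provided that $F(|z|>x)$ is at least of order $x^{-\alpha}$ for some $\alpha>2r-2$. This covers every $F$ for which $\log F(|z|>x)/\log(1/x)$ has a limit in $(0,2)$ as $x\to0$. We also prove that the value $2r-2$ cannot be lowered. The boundary case $\alpha=2r-2$ is not treated.

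Other ingredients come from earlier work. Bull \cite{Bull} observed that, in a time-changed L\'evy model, arbitrary jumps do not affect the estimation of the normalised volatility. Our correction of the cutoff is the inversion of a Gaussian convolution used for measurement errors \cite{Stefanski}. The threshold follows a stochastic approximation with constant gain, whose increments telescope as in \cite{GC}, and the rounding of preliminary estimators is due to Le Cam \cite{LY}. The lower bounds use small jumps that imitate a Brownian motion, as in \cite{JR}, together with the Malliavin weights of \cite{Gobet} and the $L^2$ approach of \cite{Jeganathan}.

The paper is organised as follows. Section 2 lists the assumptions. Section 3 defines the estimator and states the results, and Section 4 works out an example. Section 5 studies the thresholds, and Section 6 proves the theorems. Two propositions that rely on Malliavin calculus are proved in Section 7, and two technical lemmas in the Appendix.

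\section{Model, assumptions}
On $(\Omega,\F,(\F_t)_{t\ge0},\PP)$, let $W$ be an $(\F_t)$-Brownian motion and $L$ an $(\F_t)$-L\'evy process with triplet $(0,0,F)$ for the truncation function $z1_{\{|z|\le1\}}$. The process $X$ solves \eqref{eq:model}, and the true value $\theta_0$ is an interior point of a compact set $\Theta\subset\R^p$. We put
$$h:=\frac1n,\qquad \ell:=(\log n)^2,\qquad \bar F(x):=F(|z|>x),\qquad \|F\|_r:=\int(|z|^r\wedge1)\,|F|(dz),$$
the last notation being used for signed measures too. Conditioning on $\F_{t_i}$ is denoted by $\E_i$ and $\PP_i$, and $C_b^\infty$ is the space of functions that are bounded together with all their derivatives.

\subsection{Assumptions}
Below, $A\ge1$ is a constant that the statistician does not need to know.

\medskip\noindent
\textbf{A1 (Coefficients)}: $a\in C_b^\infty(\R\times\R^p)$ and $a\ge1/A$. The processes $b$ and $\gamma$ are c\`adl\`ag and adapted, $|b_t|\le A$, $1/A\le\gamma_t\le A$ and, for $s\le t$,
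$$\E[(b_t-b_s)^2+(\gamma_t-\gamma_s)^2\,|\,\F_s]+|\E[\gamma_t-\gamma_s\,|\,\F_s]|\le A(t-s).$$

\noindent
\textbf{A2 (Upper activity)}: $\|F\|_r\le A$ for some $r\in(1,2)$.

\medskip\noindent
\textbf{A3 (Identifiability)}: Almost surely, $\int_0^1(c(X_t,\vartheta)-c(X_t,\theta_0))^2dt>0$ for all $\vartheta\in\Theta\setminus\{\theta_0\}$, and the matrix
$$G:=\int_0^1Z_tZ_t^\top dt,\qquad Z_t:=\frac1{c(X_t,\theta_0)}\binom{\dot c(X_t,\theta_0)}{\gamma_t^2}\in\R^{p+1},$$
is invertible.

\medskip\noindent
\textbf{A4 (Lower activity)}: For some $\alpha\in(0,r)$, $\bar F(x)\ge x^{-\alpha}/A$ whenever $0<x\le1/A$.

\medskip
A4 is used only when $\gamma$ is unknown. If $\Pi:\R^{p+1}\to\R^p$ keeps the first $p$ coordinates, block inversion gives $J^{-1}=2\Pi G^{-1}\Pi^\top$.

We call the model \emph{Markov} if $b_t=b(X_t)$ and $\gamma_t=\gamma(X_t)$ with $b,\gamma\in C_b^\infty$ and $\inf\gamma>0$. The moment condition of A1 then follows from It\^o's formula. In this case $G$ is invertible as soon as $\gamma^2$ and the components of $\dot c(\cdot,\theta_0)$ are real analytic and linearly independent, because $X$ cannot stay in a closed discrete set.

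To compare upper and lower bounds, we prove the limit theorem \emph{along convergent sequences of models}. By this we mean one of two things:
\begin{itemize}
\item a fixed model, with $\theta_n=\theta_0$;
\item Markov models with a common drift and a common constant $A$, such that $\theta_n\to\theta_0$, $\gamma_n\to\gamma$ in $C_b^\infty$ and $\|F_n-F_0\|_r\to0$.
\end{itemize}
Assumption A3 and the objects $Z,G,I,J$ refer to the limit model. In the second case we use a single $W$ and obtain all the L\'evy processes by thinning one Poisson measure. They then converge in the semimartingale topology, so the solutions converge uniformly on $[0,1]$ in probability \cite[Section V.4]{Protter}. We usually omit the index $n$ from $X$, $\theta$, $\gamma$ and $F$.

The letters $C$ and $\epsilon$ stand for positive constants that may vary and do not depend on $n$ or $i$. We write $x\lesssim y$ if $x\le C\ell^Cy$ for $n$ large. The next estimates are proved in the Appendix.

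\begin{lemma}\label{l:moments}
Suppose that A1 and A2 hold. Let $s\le t\le s+h$ and let $w$ be $\F_s$-measurable. \\
1) For $f\in C_b^\infty$, $\ |\E[f(X_t)-f(X_s)|\F_s]|+\E[(f(X_t)-f(X_s))^2|\F_s]\le Ch$. \\
2) If $\sqrt h\le w\le1$, then $\E[(\int_s^t\gamma_{u-}dL_u)^2\wedge w^2|\F_s]\le Chw^{2-r}$. \\
3) If $\ell^2\sqrt h\le w\le1/\ell$ and $n$ is large, then
$$\PP(|X_t-X_s|>w|\F_s)\le h\,(1+\bar F(w/\ell)),\qquad \PP(|X_{s+h}-X_s|>w|\F_s)\ge\tfrac14h\bar F(w\ell).$$
Points 2 and 3 also hold for the increments of $L$.
\end{lemma}

\section{Setting and main results}
Fix $\beta\in(\frac1{4-r},\frac12)$ and an integer $K\ge(\frac12-\beta)^{-1}$. Put $\rho:=h^{1/2-\beta}$, so that $\rho^K\le h$. Let $\varphi$ be smooth and even, with $1_{[-1,1]}\le\varphi\le1_{[-2,2]}$, and define two even functions of $C_b^\infty$ by
$$q(y):=y^2\varphi(y),\qquad \psi(y):=\int_0^{|y|}\frac{1-\varphi(x)}{x\log^2(2+x)}\,dx .$$
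The first is a truncated square. The second vanishes on $[-1,1]$ and measures the large increments. For $f\in\{q,\psi\}$ we set
$$f_\sigma:=\sum_{k=0}^K\frac{(-\sigma/2)^k}{k!}f^{(2k)} ,$$
which approximately undoes a convolution with the Gaussian law of variance $\sigma$. On $[-1,1]$ we have $q_\sigma(y)=y^2-\sigma$ and $\psi_\sigma(y)=0$.

Let $n_0:=\lfloor n/\ell\rfloor$. Unless otherwise stated, sums over $i$ run from $n_0$ to $n-1$. Given a trial value $\vartheta\in\R^p$ and thresholds $v_i=ve^{s_i}$, we write $c_i(\vartheta):=c(X_{t_i},\vartheta)$ and
$$\sigma_i:=\frac{h\,c_i(\vartheta)}{v_i^2},\qquad \xi_i:=v_i^2\,q_{\sigma_i}\Big(\frac{\Delta X_i}{v_i}\Big),\qquad \psi_i:=\psi_{\sigma_i}\Big(\frac{\Delta X_i}{v_i}\Big).$$
The thresholds are chosen in one of two ways.

\medskip\noindent
\textbf{Known $\gamma$.} If the values $\gamma_{t_i}$ are available, we take $v=h^\beta$ and $s_i=\log\gamma_{t_i}$. An unknown constant factor in $\gamma$ is harmless, as it can be moved into $L$.

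\medskip\noindent
\textbf{Unknown $\gamma$.} Let $\mathcal N(w):=\#\{i<n_0:|\Delta X_i|>w\}$, and let $\mathcal W$ be the set of the numbers $h^\beta\ell^{-8j}$, $j=0,1,\dots$, that are at least $h^{1/4+\beta/2}$. We take for $v$ a minimiser over $w\in\mathcal W$ of
\begin{equation}\label{eq:ratio}
\frac{1+\mathcal N(w/\ell^4)}{1+\mathcal N(w\ell^4)} .
\end{equation}
We put $\bar\psi:=n_0^{-1}\sum_{i<n_0}\psi(\Delta X_i/v)$ and $\eta:=(n\bar\psi)^{-1/2}$, with $\eta:=0$ if $\bar\psi=0$. Starting from $s_{n_0}=0$, we let
\begin{equation}\label{eq:rec}
s_{i+1}:=\text{the projection of }\ s_i+\eta(\psi_i-\bar\psi)\ \text{ on }[-\log\ell,\log\ell].
\end{equation}

In both cases we improve $\vartheta$ by a weighted regression of $n\xi_i$ on $\dot c_i(\vartheta)$ and on the squared threshold:
\begin{equation}\label{eq:T}
z_i:=\frac1{c_i(\vartheta)}\binom{\dot c_i(\vartheta)}{e^{2s_i}},\qquad G_n:=h\sum_iz_iz_i^\top,\qquad T_n(\vartheta):=\vartheta+\Pi G_n^{-1}\sum_i\frac{z_i\,\xi_i}{c_i(\vartheta)},
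\end{equation}
with $T_n(\vartheta):=\vartheta$ if $G_n$ is singular. Let $\theta^{(0)}$ minimise over $\Theta$ the contrast
$$\sum_{i=0}^{n-1}\big(n(\Delta X_i)^2\varphi(\Delta X_i/h^\beta)-c_i(\vartheta)\big)^2 .$$
For $k=0,\dots,K$, we round $\theta^{(k)}$ to a nearest point $\vartheta^{(k)}$ of the lattice $\rho_k\mathbb Z^p$, where $\rho_k:=\rho^{1+k/2}\vee\sqrt h$, and we set $\theta^{(k+1)}:=T_n(\vartheta^{(k)})$. Our estimator is $\hat\theta_n:=\theta^{(K+1)}$.

\subsection{Main results}
We begin with the expansion that takes the place of the one in \cite{AG} when $F$ is arbitrary. To a level $v$ we associate
$$Q(s):=\E[q(e^sL_h/v)],\qquad \Psi(s):=\E[\psi(e^sL_h/v)],\qquad M:=1+\bar F(v/\ell^3).$$

\begin{theorem}\label{th:exp}
Suppose that A1 and A2 hold, and let $h^{1/4+\beta/2}\le v\le h^\beta$. Let $s$ be $\F_{t_i}$-measurable with $|s|\le\log\ell$, and put $w=ve^s$ and $\sigma=hc_i(\theta)/w^2$, where $\theta$ is the true parameter. Then
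\begin{align}
\big|\E_i[w^2q_\sigma(\Delta X_i/w)]-w^2Q(\log\gamma_{t_i}-s)\big|&\lesssim h^{3/2+\epsilon},\label{eq:expq}\\
\big|\E_i[\psi_\sigma(\Delta X_i/w)]-\Psi(\log\gamma_{t_i}-s)\big|&\lesssim h\sqrt M,\label{eq:exppsi}\\
\E_i\big[\big(w^2q_\sigma(\Delta X_i/w)-c_i(\theta)((\Delta W_i)^2-h)\big)^2\big]&\lesssim h^{2+\epsilon}.\label{eq:expvar}
\end{align}
\end{theorem}

For $s=\log\gamma_{t_i}$, the bias in \eqref{eq:expq} is $\gamma_{t_i}^2$ times the number $v^2Q(0)$, which does not depend on $i$. The last regressor in \eqref{eq:T} absorbs it. From now on $N$ is a standard Gaussian vector of $\R^p$, independent of $\F$.

\begin{theorem}\label{th:clt}
Consider a convergent sequence of models satisfying A1--A3. If $\gamma$ is unknown, suppose moreover that A4 holds with $\alpha>2r-2$, and choose $\beta\in(\frac1{4-2r+\alpha},\frac12)$. Then
$$\sqrt n\,(\hat\theta_n-\theta_n)\longrightarrow J^{-1/2}N\qquad\text{stably in law}.$$
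The matrix $2\Pi G_n^{-1}\Pi^\top$ computed at the last step converges in probability to $J^{-1}$.
\end{theorem}

Since $\alpha<r$, the additional condition on $\beta$ implies $\beta>\frac1{4-r}$. The integrated volatility inherits the rate $\sqrt n$.

\begin{corollary}\label{cor:IV}
For a fixed model as in Theorem \ref{th:clt}, stably in law,
$$\sqrt n\Big(h\sum_{i=0}^{n-1}c_i(\hat\theta_n)-\int_0^1c(X_t,\theta_0)dt\Big)\longrightarrow\Big(\int_0^1\dot c(X_t,\theta_0)dt\Big)^{\top}J^{-1/2}N .$$
\end{corollary}

The lower bounds rest on two propositions, proved in Section \ref{S:Malliavin}. In a Markov model we denote by $\PP^n_{\theta,F}$ the law of $(X_{t_0},\dots,X_{t_n})$. The first proposition says that a known jump part costs nothing.

\begin{proposition}\label{p:lamn}
In a Markov model satisfying A1 and A2, for each $u\in\R^p$ and under $(\theta_0,F)$,
$$\log\frac{d\PP^n_{\theta_0+u/\sqrt n,F}}{d\PP^n_{\theta_0,F}}=u^\top N_n-\frac12u^\top Iu+o_\PP(1),\qquad N_n:=\frac{\sqrt n}2\sum_{i=0}^{n-1}\frac{\dot c_i(\theta_0)}{c_i(\theta_0)}((\Delta W_i)^2-h),$$
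and $N_n$ converges stably in law to $I^{1/2}N$.
\end{proposition}

The second one says that variance can be moved between the Brownian part and jumps slightly smaller than $\sqrt h$ without being detected.

\begin{proposition}\label{p:swap}
Let $\delta\in(0,1)$ and $\varepsilon_n:=n^{-1/2-\delta}$. Let $\Lambda$ be a symmetric pure jump L\'evy process, independent of $(W,L)$, with jumps bounded by $\varepsilon_n$ and $\E[\Lambda_1^2]=\kappa\le1$. For $j=1,2$, let
$$dX^j_t=b(X^j_t)dt+a_j(X^j_t)dW_t+\gamma(X^j_{t-})dL_t+g_j(X^j_{t-})d\Lambda_t,\qquad X^j_0=x_0 .$$
All these objects may depend on $n$, provided that $\|F\|_2\le A$, $a_j\ge1/A$ and the coefficients stay bounded in $C_b^\infty$. Suppose that
$$a_1^2+\kappa g_1^2=a_2^2+\kappa g_2^2,\qquad \kappa\|g_1-g_2\|_{C^k}=O(n^{(\delta-1)/2})\quad\text{for every }k .$$
Then the total variation distance between the laws of $(X^1_{t_i})_{i\le n}$ and $(X^2_{t_i})_{i\le n}$ tends to $0$.
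\end{proposition}

We can now state the optimality of $J^{-1}$. We use the neighbourhoods
$$\mathcal V_n(R):=\{(\theta,F):\ \sqrt n|\theta-\theta_0|\le R,\ F\ge F_0,\ \|F-F_0\|_r\le1/\log n\}.$$
If $F_0$ satisfies A4, so do all the measures in them.

\begin{theorem}\label{th:lower}
Consider a Markov model with known $b$ and $\gamma$, satisfying A1 and A2 at $(\theta_0,F_0)$, and let $\tilde\theta_n$ be any estimators. \\
1) If A3 holds, then for every bounded continuous $\mathcal L\ge0$ with symmetric convex sublevel sets,
$$\lim_{R\to\infty}\liminf_{n\to\infty}\sup_{(\theta,F)\in\mathcal V_n(R)}\E_{\theta,F}\big[\mathcal L(\sqrt n(\tilde\theta_n-\theta))\big]\ge\E[\mathcal L(J^{-1/2}N)].$$
2) If $u^\top\dot c(\cdot,\theta_0)$ is a constant multiple of $\gamma^2$ for some $u\ne0$, then for every $x>0$,
$$\lim_{R\to\infty}\liminf_{n\to\infty}\sup_{(\theta,F)\in\mathcal V_n(R)}\PP^n_{\theta,F}\big(\sqrt n|\tilde\theta_n-\theta|>x\big)\ge\frac12 .$$
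\end{theorem}

By Theorem \ref{th:clt}, $\hat\theta_n$ gives equality in point 1. Hence, for $\alpha>2r-2$, not knowing $\gamma$ has no further cost. Below this value it costs a power of $n$, whatever the parametric family is.

\begin{theorem}\label{th:sharp}
Let $a$ be as in A1, $b=0$, $r\in(1,2)$, $0<\alpha<2r-2$ and $F_0(dz)=|z|^{-1-\alpha}dz$. There exist $\epsilon\in(0,\frac12)$, parameters with $|\theta_n-\theta_0|=n^{-1/2+\epsilon}$, functions $\gamma_n\to1$ in $C_b^\infty$ and L\'evy measures $F_n\ge F_0$ with $\|F_n-F_0\|_r\to0$ for which the following holds. The total variation distance between the laws of the sample in the Markov models $(\theta_0,1,F_n)$ and $(\theta_n,\gamma_n,F_n)$ tends to $0$. In particular, no estimator has rate $\sqrt n$ along all convergent sequences of models satisfying A1, A2 and A4.
\end{theorem}

\section{Estimation in the case of a scale parameter}
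Suppose that $c(x,\theta)=\theta g(x)$ for $\theta$ in a neighbourhood of a compact interval $\Theta\subset(0,\infty)$, with $g$ known, and that the jumps are additive, that is $\gamma\equiv1$. The threshold is then $h^\beta$. The correction $T_n(\vartheta)-\vartheta$ is the intercept of the least squares line through the points
$$\Big(\frac1{g(X_{t_i})},\ \frac{n\xi_i}{g(X_{t_i})}\Big).$$
The jumps only change the slope of this line, so the estimator is an extrapolation to infinite volatility. Formula \eqref{eq:J} becomes
$$J=\frac1{2\theta_0^2}\bigg(1-\frac{\big(\int_0^1g(X_t)^{-1}dt\big)^2}{\int_0^1g(X_t)^{-2}dt}\bigg).$$
Thus $\theta$ and the integrated volatility are estimated at rate $\sqrt n$ as soon as $g(X_t)$ is almost surely non-constant. This holds for every $F$ satisfying A2, for instance for $\sum_{k\ge1}2^{1.9k}\delta_{2^{-k}}$ or for $|z|^{-2.9}\log(1/|z|)1_{\{|z|\le1\}}dz$, neither of which is locally stable. If $g$ is constant, then $J=0$ and the second point of Theorem \ref{th:lower} applies, in agreement with \cite{JR}.

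If $F$ is known, so is $Q(0)$. One may then subtract $v_i^2Q(0)$ from $\xi_i$ and drop the last regressor, and the proof of Theorem \ref{th:clt} gives the variance $I^{-1}=2\theta_0^2$. The bracket above is therefore the fraction of the information that survives when $F$ is unknown.

\section{Preliminary results}
In this section $\gamma$ is unknown and the hypotheses of Theorem \ref{th:clt} are in force. For $k\le2$ we have $|(y\partial_y)^kq|\le C(y^2\wedge1)$ and $|(y\partial_y)^k\psi|\le C1_{\{|y|>1\}}$. Lemma \ref{l:moments} therefore gives
\begin{equation}\label{eq:QPsi}
|Q^{(k)}(s)|\lesssim hv^{-r},\qquad|\Psi^{(k)}(s)|\lesssim hM\qquad\text{for }k\le2,\ |s|\le\log(A\ell).
\end{equation}
The choice \eqref{eq:ratio} provides a matching lower bound, proved in the Appendix.

\begin{lemma}\label{l:calib}
There are events $\Omega_n\in\F_{t_{n_0}}$ with $\PP(\Omega_n)\to1$ on which the selected level $v$ has the following properties: \\
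1) $\Psi'(s)\gtrsim hM$ for $|s|\le\log(A\ell)$, and $hM\lesssim\bar\psi\lesssim hM$; \\
2) $\Psi(\tau)=\bar\psi$ for some $\tau$ with $|\tau|\le1+\log A$.
\end{lemma}

We work on $\Omega_n$ and denote by $\E^*$ the expectation given $\F_{t_{n_0}}$, so that $v$, $M$, $\eta$ and $\tau$ are constants. By A4, $M\ge v^{-\alpha}/A\ge n^\epsilon$. The error with which the threshold follows $\gamma$ is
$$d_i:=\log\gamma_{t_i}-\tau-s_i .$$

\begin{lemma}\label{l:track}
Let $\vartheta$ be deterministic and $\mathcal E_n:=M^{-1/2}+\rho|\vartheta-\theta|$. Let $\omega_i=f(X_{t_i})e^{ks_i}$, with $f$ in a bounded subset of $C_b^\infty$ and $k\in\{2,4\}$. Then, on $\Omega_n$,
\begin{equation}\label{eq:track}
h\sum_i\E^*[d_i^2]\lesssim\mathcal E_n,\qquad\E^*\Big|\sum_i\omega_i\big(Q(\tau+d_i)-Q(\tau)\big)\Big|\lesssim v^{-r}\mathcal E_n .
\end{equation}
\end{lemma}

\begin{proof}
For bounded $\sigma,\sigma'$ we have $|\psi_\sigma(y)|\le C1_{\{|y|>1\}}$ and $|\psi_\sigma(y)-\psi_{\sigma'}(y)|\le C|\sigma-\sigma'|1_{\{|y|>1\}}$. Moreover $h/v_i^2\lesssim\rho$ and $\PP_i(|\Delta X_i|>v_i)\le hM$. Together with \eqref{eq:exppsi}, this yields
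\begin{equation}\label{eq:psii}
|\E_i\psi_i-\Psi(\tau+d_i)|\lesssim hM\mathcal E_n,\qquad\E_i|\psi_i-\bar\psi|+\E_i[(\psi_i-\bar\psi)^2]\lesssim hM .
\end{equation}
The variables $g_i:=\log\gamma_{t_i}-\tau$ are bounded by a constant, so the projection in \eqref{eq:rec} does not increase the distance to $g_{i+1}$. With $\Delta g_i=g_{i+1}-g_i$, we get
$$|d_{i+1}|\le|d_i+\Delta g_i-\eta(\psi_i-\bar\psi)| .$$
By A1, $|\E_i\Delta g_i|+\E_i[(\Delta g_i)^2]\le Ch$. We also have $|d_i|\lesssim1$ and $M^{-1/2}\lesssim\eta\lesssim M^{-1/2}$. Squaring and using \eqref{eq:psii},
$$\E_i[d_{i+1}^2]-d_i^2+2\eta\,d_i\big(\Psi(\tau+d_i)-\Psi(\tau)\big)\lesssim h+h\sqrt M\,\mathcal E_n .$$
By Lemma \ref{l:calib}, the last term on the left is $\gtrsim h\sqrt M\,d_i^2$. Since $d_{n_0}^2\le C$, summing over $i$ gives the first bound in \eqref{eq:track}.

For the second bound we follow \cite{AG} and modify $q$ by a multiple of $\psi$. We take $\lambda:=Q'(\tau)/\Psi'(\tau)$, so that $Q-\lambda\Psi$ has zero derivative at $\tau$. By \eqref{eq:QPsi} and Lemma \ref{l:calib}, $|\lambda|\lesssim v^{-r}/M$ and
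$$\big|Q(\tau+d_i)-Q(\tau)-\lambda(\Psi(\tau+d_i)-\bar\psi)\big|\lesssim hv^{-r}d_i^2 .$$
By \eqref{eq:psii}, replacing $\Psi(\tau+d_i)$ with $\psi_i$ in $\sum_i\omega_i(\Psi(\tau+d_i)-\bar\psi)$ produces a bias $\lesssim M\mathcal E_n$ and a martingale of $L^2$ norm $\lesssim\sqrt M\le M\mathcal E_n$. It thus remains to prove
\begin{equation}\label{eq:tele}
\E^*\Big|\sum_i\omega_i(\psi_i-\bar\psi)\Big|\lesssim M\mathcal E_n .
\end{equation}
Write $\psi_i-\bar\psi=\eta^{-1}\Delta s_i+r_i$. The term $r_i$ is non-zero only if the projection acts. For large $n$ this forces $|s_i|\ge\log\ell-1$, hence $|d_i|\ge1$. Therefore $|r_i|\le|\psi_i-\bar\psi|d_i^2$, and $\E^*\sum_i|\omega_ir_i|\lesssim M\mathcal E_n$.

Next, \eqref{eq:psii} gives $\E^*\sum_i(\Delta s_i)^2\lesssim1$. Put $f_i=f(X_{t_i})$ and $y_i=e^{ks_i}/k$. Up to an error $\lesssim\sum_i(\Delta s_i)^2$, the sum $\sum_i\omega_i\Delta s_i$ equals
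$$\sum_if_i\Delta y_i=f_ny_n-f_{n_0}y_{n_0}-\sum_iy_i\Delta f_i-\sum_i\Delta f_i\Delta y_i .$$
By the first point of Lemma \ref{l:moments} and the Cauchy--Schwarz inequality, each term on the right is $\lesssim1$ in $L^1$. As $\eta^{-1}\lesssim\sqrt M$, \eqref{eq:tele} follows.
\end{proof}

\section{Proof of main results}
\subsection{Proof of Theorem \ref{th:exp}.}
\begin{proof}
We shift time so that $t_i=0$, and we write $\E$ for $\E_i$ and $c_0$ for $c_i(\theta)$. The conditions on $v$ and $\beta$ give
$$h/w^2\lesssim\rho,\qquad hM\lesssim hv^{-r}\le\rho,\qquad w^2\lesssim h^{2/3},\qquad w^{4-r}\lesssim h^{1+\epsilon}.$$
Let $Y_t:=X_t-X_0=B_t+R_t$, with $B_t:=\sqrt{c_0}\,W_t$. By the first two points of Lemma \ref{l:moments},
\begin{equation}\label{eq:R}
\E[R_t^2\wedge w^2]\le Chw^{2-r},\qquad t\le h .
\end{equation}
Let $L'$ be an independent copy of $L$, and let $\E'$, $\PP'$ act on $L'$ only. For $f\in\{q,\psi\}$ we define
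$$U(t,y):=\E'\Big[f_{c_0t/w^2}\Big(\frac{y+\gamma_0L'_{h-t}}w\Big)\Big],\qquad\mathcal J_gU(y):=\int\big(U(y+gz)-U(y)-gzU'(y)1_{\{|z|\le1\}}\big)F(dz),$$
where $U'$ is the derivative in $y$. From the identity $\partial_\sigma f_\sigma+\frac12f_\sigma''=\frac{(-\sigma/2)^K}{2\,K!}f^{(2K+2)}$ we get
$$\big|\partial_tU+\tfrac12c_0U''+\mathcal J_{\gamma_0}U\big|\le Cw^{-2}(h/w^2)^K\lesssim1 .$$
By It\^o's formula, $\E[f_\sigma(Y_h/w)]-\E'[f(\gamma_0L'_h/w)]=\E[U(h,Y_h)]-U(0,0)$ is therefore equal, up to an error $\lesssim h$, to $\int_0^h\E[D^1_t+D^2_t+D^3_t]dt$, where
\begin{gather*}
D^1_t:=b_tU'(t,Y_t),\qquad D^2_t:=\tfrac12(c(X_t,\theta)-c_0)U''(t,Y_t),\\
D^3_t:=\int_{\gamma_0}^{\gamma_t}\!\int_{|z|\le1}z\,\big(U'(t,Y_t+gz)-U'(t,Y_t)\big)F(dz)\,dg .
\end{gather*}
Here we have put in the error the part of $(\mathcal J_{\gamma_t}-\mathcal J_{\gamma_0})U$ coming from $|z|>1$, which is bounded. We will use $\pi_t:=\PP'(|Y_t+\gamma_0L'_{h-t}|>w/2)$. By the third point of Lemma \ref{l:moments}, $\E[\pi_t^2]\le\E[\pi_t]\le2hM$.

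\medskip\noindent\textit{Proof of \eqref{eq:expq}.}
Take $f=q$. As $w^2h\lesssim h^{5/3}$, it is enough to show that $w^2|\E D^j_t|\lesssim h^{1/2+\epsilon}$ for $j=1,2,3$.

We have $w^2U'(t,y)=\E'[k(y+\gamma_0L'_{h-t})]$, where $k$ is odd and $|k(y)-k(y')|\le C(|y-y'|\wedge w)$. Since $\E[k(B_t)]=0$,
$$w^2|\E D^1_t|\le Cw\,\E|b_t-b_0|+C\,\E\E'[|R_t+\gamma_0L'_{h-t}|\wedge w]\le C\sqrt h\,w^{1-r/2},$$
by A1, \eqref{eq:R} and Lemma \ref{l:moments}. Next, $|w^2U''(t,Y_t)-2|\le C\pi_t$. The first point of Lemma \ref{l:moments} and the Cauchy--Schwarz inequality then give
$$w^2|\E D^2_t|\le Ch+C\sqrt h\sqrt{hM}\lesssim\sqrt{h\rho}.$$
Finally, as $1<r<2$,
$$w^2\E|D^3_t|\le C\,\E|\gamma_t-\gamma_0|\int_{|z|\le1}(z^2\wedge w|z|)F(dz)\le C\sqrt h\,w^{2-r}.$$

\noindent\textit{Proof of \eqref{eq:exppsi}.}
Take $f=\psi$. We must show that $\E|D^j_t|\lesssim\sqrt M$. For $|y-Y_t|\le w/2$ we have $w|U'(t,y)|+w^2|U''(t,y)|\le C\pi_t$. Hence $\E|D_t^1|\le ChM/w\lesssim\sqrt M$. For the same reason, $D^2_t$ and the part of $D^3_t$ coming from $|z|\le w/(2A)$ are bounded in $L^1$ by
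$$Cw^{-2}\,\E\big[(|c(X_t,\theta)-c_0|+|\gamma_t-\gamma_0|)\pi_t\big]\le Cw^{-2}\sqrt h\sqrt{hM}\lesssim\sqrt M .$$
For the rest of $D^3_t$ we use $|U'|\le C/w$. By the Cauchy--Schwarz inequality, $\int_{w/(2A)<|z|\le1}|z|F(dz)\le C\sqrt M$, so this part is bounded in $L^1$ by $C\sqrt{hM}/w\lesssim\sqrt M$.

\medskip\noindent\textit{Proof of \eqref{eq:expvar}.}
The function $\Gamma(y):=w^2q_\sigma(y/w)$ satisfies $|\Gamma|\le Cw^2$ and $|\Gamma'(y)|\le C|y|$. With $\bar R:=|R_h|\wedge w$, it follows that
$$|\Gamma(Y_h)-\Gamma(B_h)|\le C(|B_h|+\bar R)\bar R .$$
By \eqref{eq:R}, $\E[\bar R^4]\le Chw^{4-r}\lesssim h^{2+\epsilon}$, so this difference has second moment $\lesssim h^{2+\epsilon/2}$. Moreover $\Gamma(B_h)=B_h^2-hc_0$ unless $|B_h|>w$, and this event contributes at most $C\E[B_h^41_{\{|B_h|>w\}}]\le Ch^3/w^2\lesssim h^2\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{th:clt}.}
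\begin{proof}
Let $\zeta_n:=\sqrt n\sum_iZ_{t_i}((\Delta W_i)^2-h)$. The process $Z$ is bounded, adapted and c\`adl\`ag. By the classical limit theorem for weighted squared Brownian increments (a case of \cite[Theorem 2.2.15]{JP}), $\zeta_n$ converges stably to a conditionally centred Gaussian vector with covariance $2G$.

\medskip\noindent\textit{The preliminary estimator.}
We show that $\theta^{(0)}-\theta=O_\PP(\rho)$. In this step the sums start at $i=0$. Let $w=h^\beta$ and $e_i:=nw^2q(\Delta X_i/w)-c_i(\theta)$. With $\sigma=hc_i(\theta)/w^2$,
$$|e_i-nw^2q_\sigma(\Delta X_i/w)|\le C1_{\{|\Delta X_i|>w\}} .$$
Theorem \ref{th:exp} and Lemma \ref{l:moments} give $\E_i[e_i^2]\le C$ and $|\E_ie_i|\lesssim w^{2-r}+\sqrt h$. As $w^{2-r}\le\rho^2$, we get $|\E_ie_i|\le C\rho$. Let $\mathcal B$ be a ball containing $\Theta$. Every derivative in $\vartheta$ of $h\sum(e_i-\E_ie_i)\dot c_i(\vartheta)$ is $O(\sqrt h)$ in $L^2$, so the Sobolev embedding on $\mathcal B$ gives
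$$S_n:=\sup_{\vartheta\in\mathcal B}\Big|h\sum e_i\dot c_i(\vartheta)\Big|=O_\PP(\rho).$$
Put $D_n(\vartheta):=h\sum(c_i(\vartheta)-c_i(\theta))^2$. The definition of $\theta^{(0)}$ implies $D_n(\theta^{(0)})\le2S_n|\theta^{(0)}-\theta|$. Now $D_n$ converges uniformly on $\Theta$, in probability, to the integral appearing in A3, so $\theta^{(0)}$ is consistent. Taylor's formula then gives $D_n(\theta^{(0)})\ge(\lambda_0+o_\PP(1))|\theta^{(0)}-\theta|^2$, where $\lambda_0>0$ is the least eigenvalue of $\int_0^1\dot c\,\dot c^\top dt$ in the limit model. The claim follows.

\medskip\noindent\textit{One step.}
Let $\vartheta=\vartheta_n$ be deterministic with $|\vartheta-\theta|=O(\rho)$. We show that
\begin{equation}\label{eq:step}
T_n(\vartheta)-\theta=\sqrt h\,\Pi G^{-1}\zeta_n+o_\PP\big(\sqrt h+\sqrt\rho\,|\vartheta-\theta|\big).
\end{equation}
If $\gamma$ is known we set $\Omega_n=\Omega$ and $\tau=d_i=0$. We may multiply the last coordinate of $z_i$ by $e^{2\tau}$, since this changes neither $T_n$ nor $\Pi G_n^{-1}\Pi^\top$. That coordinate becomes $\gamma_{t_i}^2e^{-2d_i}/c_i(\vartheta)$. We have $|z_i|\lesssim1$ and $|e^{-2d_i}-1|\lesssim|d_i|$. The first bound in \eqref{eq:track} and the convergence of the models therefore give
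\begin{equation}\label{eq:z}
h\sum_i\E[1_{\Omega_n}|z_i-Z_{t_i}|^2]\to0,\qquad\text{hence}\qquad G_n\overset{\PP}{\to}G .
\end{equation}
Let $\xi_i^\circ$ be defined as $\xi_i$, with the same $v_i$ but with $c_i(\theta)$ in place of $c_i(\vartheta)$. Then
$$\big|\xi_i-\xi_i^\circ-h\,\dot c_i(\vartheta)^\top(\theta-\vartheta)\big|\le Ch|\vartheta-\theta|^2+Ch|\vartheta-\theta|1_{\{|\Delta X_i|>v_i\}},$$
and the indicator has conditional mean at most $hM\lesssim\rho$. By \eqref{eq:expq}, $|\E_i\xi_i^\circ-v_i^2Q(\tau+d_i)|\lesssim h^{3/2+\epsilon}$. With $\kappa_n:=nv^2e^{-2\tau}Q(\tau)$, we obtain
\begin{equation}\label{eq:dec}
\sum_i\frac{z_i\xi_i}{c_i(\vartheta)}=G_n\binom{\theta-\vartheta}{\kappa_n}+\sum_i\frac{z_i(\xi_i^\circ-\E_i\xi_i^\circ)}{c_i(\vartheta)}+v^2\sum_i\frac{z_ie^{2s_i}}{c_i(\vartheta)}\big(Q(\tau+d_i)-Q(\tau)\big)+\mathcal R_n,
\end{equation}
where $\E^*|\mathcal R_n|\lesssim h^{1/2+\epsilon}+\rho|\vartheta-\theta|$ on $\Omega_n$.

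By \eqref{eq:expvar}, \eqref{eq:z} and the orthogonality of martingale increments, the second term on the right of \eqref{eq:dec} is $\sqrt h(\zeta_n+o_\PP(1))$. The third term vanishes if $\gamma$ is known. Otherwise, Lemma \ref{l:track} bounds its conditional $L^1$ norm, up to a power of $\ell$, by
$$v^{2-r}\mathcal E_n\lesssim h^{\beta(2-r+\alpha/2)}+\rho|\vartheta-\theta| ,$$
and the exponent of $h$ exceeds $\frac12$ by the choice of $\beta$. We apply $\Pi G_n^{-1}$ to \eqref{eq:dec}. The unknown number $\kappa_n$ disappears exactly, and we get \eqref{eq:step}.

\medskip\noindent\textit{Iteration.}
Suppose that $\theta^{(k)}-\theta=O_\PP(\rho_k)$, which is true for $k=0$. Outside an event of arbitrarily small probability, $\vartheta^{(k)}$ belongs to a deterministic set of bounded cardinality, whose points are within $O(\rho_k)$ of $\theta$. We may thus use \eqref{eq:step} and \eqref{eq:z} at $\vartheta^{(k)}$, which gives
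$$\theta^{(k+1)}-\theta=\sqrt h\,\Pi G^{-1}\zeta_n+o_\PP(\rho_{k+1})=O_\PP(\rho_{k+1}).$$
Since $\rho_{K+1}=\sqrt h$ and $2\Pi G^{-1}\Pi^\top=J^{-1}$, the theorem is proved.
\end{proof}

\subsection{Proof of Corollary \ref{cor:IV}.}
\begin{proof}
By Lemma \ref{l:moments}, $\int_{t_i}^{t_{i+1}}(c(X_t,\theta_0)-c_i(\theta_0))dt$ has conditional mean $O(h^2)$ and conditional second moment $O(h^3)$. The error of the Riemann sum is therefore $O_\PP(h)$. We conclude with Taylor's formula and Theorem \ref{th:clt}.
\end{proof}

\subsection{Proof of Theorem \ref{th:lower}.}
\begin{proof}
As $r>1$, we can choose $\delta\in(0,1)$ with $(\frac12+\delta)(2-r)<\frac12$. For $s\ge0$, let $F^s_n$ be obtained by adding to $F_0$ an atom of mass $s/(2\sqrt n\,\varepsilon_n^2)$ at each of the points $\pm\varepsilon_n$. Then $\|F_n^s-F_0\|_r=sn^{-1/2}\varepsilon_n^{r-2}$ is a multiple of a negative power of $n$. Hence $(\theta_0+u/\sqrt n,F^s_n)\in\mathcal V_n(R)$ for $|u|\le R$ and $n$ large.

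Consider the auxiliary Markov model with L\'evy measure $F_0$, parameter $(\theta,\kappa)$ and squared diffusion coefficient $c(x,\theta)+\kappa\gamma^2(x)$ for $\kappa$ near $0$, extended so as to satisfy A1. Let $\mathbb Q^n_{u,s}$ be the law of its sample at $(\theta_0+u/\sqrt n,s/\sqrt n)$. Proposition \ref{p:swap}, with $\kappa=s/\sqrt n$, $g_1=\gamma$ and $g_2=0$, shows that
\begin{equation}\label{eq:TV}
\big\|\PP^n_{\theta_0+u/\sqrt n,F^s_n}-\mathbb Q^n_{u,s}\big\|_{TV}\to0\qquad\text{for all }u\in\R^p,\ s\ge0 .
\end{equation}
By Proposition \ref{p:lamn}, the auxiliary model is locally asymptotically mixed normal at $(\theta_0,0)$, with information $G/2$.

1) The experiments $(\mathbb Q^n_{u,s})$ converge to the one in which we observe $G$ and a vector with conditional law $\mathcal N((u,s),2G^{-1})$. We use the asymptotic minimax theorem in the following form (see \cite{Jeganathan}, \cite[Chapter 6]{LY}). On a finite set of local parameters, the lower limit of the maximal risk for estimating $u$ is at least the minimax risk of the limit experiment on that set. The supremum of the latter over all finite sets is $\E[\mathcal L((2\Pi G^{-1}\Pi^\top)^{1/2}N)]$.

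The limit experiment is invariant under translations, and every finite set has a translate in $\{s\ge0\}$. The supremum is thus unchanged if we keep only the subsets of this half-space. For those, \eqref{eq:TV} and the boundedness of $\mathcal L$ transfer the bound to the original model.

2) Changing the sign of $u$ if needed, we have $u^\top\dot c(\cdot,\theta_0)+s\gamma^2=0$ with $s\ge0$. For every $k>0$, Proposition \ref{p:lamn} shows that the likelihood ratio of $\mathbb Q^n_{ku,ks}$ to $\mathbb Q^n_{0,0}$ tends to $1$ in probability. By \eqref{eq:TV}, the distance between $\PP^n_{\theta_0+ku/\sqrt n,F_n^{ks}}$ and $\PP^n_{\theta_0,F_0}$ then tends to $0$. If $k|u|>2x$, the estimator cannot be within $x/\sqrt n$ of both parameters. The sum of the two error probabilities is therefore at least $1-o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:sharp}.}
\begin{proof}
Since $4-2r+\alpha<2$, we can choose $\delta\in(0,1)$ with $(\frac12+\delta)(4-2r+\alpha)<1-\delta$. Let $|\theta_n-\theta_0|=n^{(\delta-1)/2}$. Let $F_n$ be obtained by adding to $F_0$ an atom of mass $\varepsilon_n^{-r}/(2\log n)$ at each of $\pm\varepsilon_n$, so that $\|F_n-F_0\|_r=1/\log n$.

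We write the corresponding L\'evy process as $L^\circ+\Lambda$, with independent symmetric terms. Here $L^\circ$ is compound Poisson with L\'evy density $k^2$, where
$$k(z):=(1-\varphi(2z/\varepsilon_n))|z|^{-(1+\alpha)/2}.$$
The jumps of $\Lambda$ are bounded by $\varepsilon_n$, and its variance $\kappa$ satisfies $\varepsilon_n^{2-r}/\log n\le\kappa\le1$ for large $n$. By the choice of $\delta$, the number $\eta_n:=|\theta_n-\theta_0|/\kappa$ satisfies $\eta_n^2\varepsilon_n^{-\alpha}\to0$. We define
$$\gamma_n^2(x):=1+\frac{c(x,\theta_0)-c(x,\theta_n)}\kappa ,$$
so that $\|\gamma_n-1\|_{C^j}=O(\eta_n)$ for every $j$. The two models of the statement will be compared with
\begin{equation}\label{eq:mid}
dX_t=a(X_t,\theta_n)dW_t+dL^\circ_t+\gamma_n(X_{t-})d\Lambda_t .
\end{equation}
As $c(\cdot,\theta_0)+\kappa=c(\cdot,\theta_n)+\kappa\gamma_n^2$, Proposition \ref{p:swap} shows that the distance between the samples of $(\theta_0,1,F_n)$ and of \eqref{eq:mid} tends to $0$.

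Given the jump times of $L^\circ$, the model $(\theta_n,\gamma_n,F_n)$ differs from \eqref{eq:mid} only at those times. From a state $y$, the jump is then $\gamma_n(y)\chi$ instead of $\chi$, where $\chi$ has density $k^2/m$ and $m=\int k^2$. For $g\in[\frac12,2]$,
$$\int\big(\partial_g[g^{-1/2}k(z/g)]\big)^2dz=g^{-2}\int\big(\tfrac12k(z)+zk'(z)\big)^2dz\le C\varepsilon_n^{-\alpha}.$$
The squared Hellinger distance between the two jump kernels is thus at most $C\eta_n^2\varepsilon_n^{-\alpha}/m$. There are $m$ jumps on average. By \eqref{eq:chain} below and convexity, the squared Hellinger distance between the two samples is at most $C\eta_n^2\varepsilon_n^{-\alpha}$, which tends to $0$.
\end{proof}

\section{Proof of Propositions \ref{p:lamn} and \ref{p:swap}.}\label{S:Malliavin}
Both proofs compare transition kernels in Hellinger distance. We first remove the large jumps, and then integrate by parts in the Brownian direction.

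\subsection{Localization}
Let $H^2(\mu,\nu):=\int(\sqrt{d\mu}-\sqrt{d\nu})^2$. This quantity is jointly convex, does not increase under measurable maps, and tends to $0$ exactly when the total variation distance does. For two Markov chains with the same starting point and kernels $P_j$, $P_j'$, the affinity $1-H^2/2$ of the path laws is at least the product of the least affinities of the kernels. Hence the squared distance between the path laws is at most
\begin{equation}\label{eq:chain}
\sum_j\sup_xH^2\big(P_j(x,\cdot),P'_j(x,\cdot)\big).
\end{equation}

Consider an equation as in Proposition \ref{p:swap}, with coefficients $b,a,\gamma,g$. For Proposition \ref{p:lamn} we take $g=0$. Fix $z_0\in(0,1]$, independent of $n$, with $z_0(\|\gamma'\|_\infty+\|g'\|_\infty)\le\frac12$. We call \emph{large} the jumps of $L$ exceeding $z_0$ in absolute value. They arrive at a bounded rate, and each acts through the map $y\mapsto y+\gamma(y)z$. Between them the process follows
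$$d\bar X_t=\bar b(\bar X_t)dt+a(\bar X_t)dW_t+\gamma(\bar X_{t-})d\bar L_t+g(\bar X_{t-})d\Lambda_t,\qquad\bar X_0=x,$$
where $\bar L$ is the compensated sum of the other jumps and $\bar b=b-\gamma\int_{z_0<|z|\le1}zF(dz)$. We denote by $\bar P_t$ the semigroup of $\bar X$.

\subsection{Malliavin calculus}
Let $D$ be the Malliavin derivative with respect to $W$, $D^*$ its adjoint and $\|\cdot\|_{k,m}$ the Sobolev norms \cite{Nualart}. We use the following standard facts on equations with smooth coefficients and bounded jumps (see \cite{BGJ}, \cite[Chapters 3 and 6]{Kunita}).
\begin{itemize}
\item The variable $\bar X_t$ is smooth in $x$, in the parameter and in the Malliavin sense. Its derivatives solve the equations obtained by formal differentiation.
\item The process $Y_t:=\partial_x\bar X_t$ is a stochastic exponential whose driver has jumps bounded by $\frac12$. It is therefore invertible, and $D_s\bar X_t=Y_tY_s^{-1}a(\bar X_s)$ for almost every $s\le t$.
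\item By Kunita's inequality and Gronwall's lemma, all these derivatives, and $Y_t^{-1}$ with its derivatives, are bounded in every $L^m$. The bounds are uniform in $x$ and $t\le1$, and depend only on the bounds for the coefficients and on the variances of $\bar L_1$ and $\Lambda_1$.
\end{itemize}
Duality then gives, for $f\in C_b^\infty$ and a smooth variable $\Phi$,
\begin{equation}\label{eq:ibp}
\E[f'(\bar X_t)\Phi]=\E[f(\bar X_t)\mathcal H(\Phi)],\qquad\mathcal H(\Phi):=\frac1tD^*\Big(\Phi\,Y_t^{-1}\frac{Y_\cdot}{a(\bar X_\cdot)}1_{[0,t]}\Big).
\end{equation}
By Meyer's inequalities, $\|\mathcal H(\Phi)\|_{k,m}\le Ct^{-1/2}\|\Phi\|_{k+1,2m}$.

\begin{lemma}\label{l:ibp}
Let $0<t\le1$ and $f\in C_b^\infty$. \\
1) For $k\ge0$ and a smooth $\chi$ with $\|\chi\|_{C^k}\le1$,
$$|(\bar P_tf)^{(k)}(x)|+|\bar P_t(\chi f^{(k)})(x)|\le C_kt^{-k/2}\big(\bar P_t(f^2)(x)\big)^{1/2}.$$
2) If $a=a(\cdot,\theta)$ and $u\in\R^p$, then $u^\top\partial_\theta\bar P_tf(x)=\E[f(\bar X_t)\mathcal S_t]$, where $\mathcal S_t$ is bounded in $L^2$ and
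$$\sup_{x,\theta}\Big\|\mathcal S_t-\frac{u^\top\dot a}a(x,\theta)\Big(\frac{W_t^2}t-1\Big)\Big\|_{L^2}\to0\qquad\text{as }t\to0 .$$
\end{lemma}

\begin{proof}
Both quantities in point 1 are sums of terms $\E[f^{(j)}(\bar X_t)\Phi]$, with $j\le k$ and $\|\Phi\|_{k,m}$ bounded for every $m$. We apply \eqref{eq:ibp} $j$ times, and then the Cauchy--Schwarz inequality.

For point 2, variation of constants gives $u^\top\partial_\theta\bar X_t=Y_tV_t$, with
$$V_t:=\int_0^tY_{s-}^{-1}\,u^\top\dot a(\bar X_s)\,\big(dW_s-a'(\bar X_s)ds\big).$$
By \eqref{eq:ibp}, the formula holds with
$$\mathcal S_t=\mathcal H(Y_tV_t)=\frac{V_t}t\int_0^t\frac{Y_{s-}}{a(\bar X_s)}dW_s-\frac1t\int_0^tD_sV_t\,\frac{Y_s}{a(\bar X_s)}ds,$$
which is bounded in $L^2$. As $t\to0$, $Y_s-1$ and $\bar X_s-x$ tend to $0$ in every $L^m$, uniformly in $s\le t$, $x$ and $\theta$. Therefore, in $L^4$, we have $V_t=u^\top\dot a(x)W_t+o(\sqrt t)$ and $D_sV_t=u^\top\dot a(x)+o(1)$, while the stochastic integral above is $W_t/a(x)+o(\sqrt t)$. The claim follows.
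\end{proof}

\subsection{Proof of Proposition \ref{p:lamn}}
\begin{proof}
For $\lambda\in[0,1]$, let $\mu_\lambda$ be the law of $\bar X_t$ under $\theta_0+\lambda u/\sqrt n$. Lemma \ref{l:ibp} and a monotone class argument give, for bounded Borel $f$,
\begin{equation}\label{eq:score}
\mu_\lambda f-\mu_0f=\frac1{\sqrt n}\int_0^\lambda\E[f(\bar X^{\lambda'}_t)\mathcal S^{\lambda'}_t]\,d\lambda' .
\end{equation}
For a finite Borel partition $(B_j)$, the functions $m_j(\lambda)=\mu_\lambda(B_j)$ are thus absolutely continuous. By the Cauchy--Schwarz inequality, $\sum_j(m_j')^2/(m_j+\varsigma)\le\E[(\mathcal S_t^\lambda)^2]/n$ for every $\varsigma>0$. We integrate the derivative of the vector $(\sqrt{m_j+\varsigma})_j$, let $\varsigma\to0$ and take the supremum over partitions. This gives
$$H^2(\mu_0,\mu_1)\le\frac1{4n}\sup_\lambda\E[(\mathcal S^\lambda_t)^2].$$

Let $p_0$ and $p_1$ be the densities of $X_h$, started at $x$, under $\theta_0$ and $\theta_0+u/\sqrt n$, with respect to a common measure. Put $\Xi:=\sqrt n(\sqrt{p_1}-\sqrt{p_0})$ and $S(x):=u^\top\dot a(x,\theta_0)/a(x,\theta_0)$. Every $o(1)$ below is uniform in $x$. Given the large jumps in $[0,h]$, if there are $j\ge1$ of them, \eqref{eq:chain} bounds the squared distance by $C(j+1)/n$. These events contribute $O(h/n)$ in total. By convexity and Lemma \ref{l:ibp},
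\begin{equation}\label{eq:upperH}
\|\Xi\|_2^2\le\tfrac12S(x)^2+o(1).
\end{equation}

We now identify $\Xi$ by showing that it nearly gives equality in the Cauchy--Schwarz inequality. Let $f$ be smooth with compact support, $f_x(y):=f(\sqrt n(y-x)/a(x,\theta_0))$, and let $N_1$ be a standard Gaussian variable. By \eqref{eq:R} with $w=\sqrt h$, which only uses Lemma \ref{l:moments}, we have $f_x(X_h)-f(\sqrt nW_h)\to0$ in $L^2$. The same is true for $\bar X_h^\lambda$, uniformly in $\lambda$. The large jumps change $\int f_x(p_1-p_0)$ by $O(h)$, so \eqref{eq:score} yields
$$2\int f_x\Xi\sqrt{p_0}=\sqrt n\int f_x(p_1-p_0)+o(1)=S(x)\,\E[f(N_1)(N_1^2-1)]+o(1).$$
Expanding the square and using \eqref{eq:upperH},
$$\|2\Xi-S(x)f_x\sqrt{p_0}\|_2^2\le S(x)^2\,\E[(f(N_1)-N_1^2+1)^2]+o(1),$$
and the expectation on the right can be made arbitrarily small. With $V:=\sqrt{p_1/p_0}(X_h)-1$, we conclude that under $\theta_0$
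$$\E\big[\big(2\sqrt n\,V-S(x)(nW_h^2-1)\big)^2\big]=o(1),\qquad n\E[V]=-\tfrac12\|\Xi\|_2^2=-\tfrac14S(x)^2+o(1).$$

Let $V_i$ be the corresponding variable for the step from $t_i$ to $t_{i+1}$. Since $u^\top Iu=2\int_0^1S(X_t)^2dt$, these two estimates give
$$2\sum_{i=0}^{n-1}V_i=u^\top N_n-\tfrac14u^\top Iu+o_\PP(1),\qquad\sum_{i=0}^{n-1}V_i^2=\tfrac14u^\top Iu+o_\PP(1),\qquad\max_i|V_i|=o_\PP(1).$$
The log-likelihood ratio is $2\sum\log(1+V_i)$, whence the expansion. The convergence of $N_n$ is obtained as that of $\zeta_n$.
\end{proof}

\subsection{Proof of Proposition \ref{p:swap}}
\begin{proof}
We condition on the large jumps, which act in the same way in both models, and we add their times to the grid. With probability tending to $1$, the new grid has at most $2n$ intervals, all longer than $n^{-1-\delta}$. By \eqref{eq:chain} and convexity, it is enough to prove that
\begin{equation}\label{eq:goal}
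\sup_xH^2\big(\bar P^1_t(x,\cdot),\bar P^2_t(x,\cdot)\big)\le Cn^{-1-\delta}\qquad\text{for }n^{-1-\delta}\le t\le h .
\end{equation}
For such $t$ we have $\varepsilon_n^2/t\le n^{-\delta}$.

Let $\nu$ be the L\'evy measure of $\Lambda$, so that $\nu_k:=\int z^{2k}\nu(dz)\le\kappa\varepsilon_n^{2k-2}$. Fix an integer $m\ge1+2/\delta$ and expand the generators $\mathcal A_j$ of the two semigroups by Taylor's formula. In the difference, the odd terms vanish by symmetry and the second order terms cancel by hypothesis. Thus
$$(\mathcal A_2-\mathcal A_1)f=\sum_{k=2}^{m-1}\frac{\nu_k}{(2k)!}(g_2^{2k}-g_1^{2k})f^{(2k)}+\mathcal R_2f-\mathcal R_1f,$$
where
$$\mathcal R_jf(y):=\int\!\!\int_0^1\frac{(1-\lambda)^{2m-1}}{(2m-1)!}(g_j(y)z)^{2m}f^{(2m)}(y+\lambda g_j(y)z)\,d\lambda\,\nu(dz).$$

For $0\le s\le t$ let $\mu_s:=\bar P^2_s\bar P^1_{t-s}(x,\cdot)$. For $f\in C_b^\infty$, It\^o's formula gives
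$$\frac d{ds}\mu_sf=\bar P^2_s(\mathcal A_2-\mathcal A_1)\bar P^1_{t-s}f(x).$$
We apply the first point of Lemma \ref{l:ibp} to $\bar P^1_{t-s}$ if $s\le t/2$, and to $\bar P^2_s$ otherwise. With Jensen's inequality, this bounds the term of order $2k$ by $Cn^{(\delta-1)/2}\varepsilon_n^{2k-2}t^{-k}(\mu_sf^2)^{1/2}$.

In the same way, the remainders contribute at most $C\varepsilon_n^{2m-2}t^{-m}\|f\|_\infty$. To see this when $s>t/2$, put $\phi=\bar P^1_{t-s}f$. Since $1+\lambda g_j'z\ge\frac12$, the function $\phi^{(2m)}(y+\lambda g_j(y)z)$ is a combination of the first $2m$ derivatives of $y\mapsto\phi(y+\lambda g_j(y)z)$, with coefficients bounded in $C_b^\infty$. Lemma \ref{l:ibp} applies to each of these terms.

Integrating in $s$, we obtain
$$|\mu_sf-\mu_0f|\le Cn^{-(1+\delta)/2}\Big(\frac1t\int_0^t\mu_{s'}(f^2)\,ds'\Big)^{1/2}+Cn^{-2}\|f\|_\infty .$$
By approximation, this holds for all bounded Borel $f$. Let
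$$\mathcal D_s:=\int\frac{(d\mu_s-d\mu_0)^2}{d\mu_s+d\mu_0}\ge H^2(\mu_s,\mu_0),\qquad\mathcal D:=\sup_{s\le t}\mathcal D_s,$$
and take $f=(d\mu_s-d\mu_0)/(d\mu_s+d\mu_0)$. Then $|f|\le1$, $\mu_sf-\mu_0f=\mathcal D_s$, and
$$\mu_{s'}(f^2)\le2\mu_0(f^2)+2H^2(\mu_{s'},\mu_0)\le4\mathcal D .$$
It follows that $\mathcal D\le Cn^{-(1+\delta)/2}\sqrt{\mathcal D}+Cn^{-2}$, so $\mathcal D\le Cn^{-1-\delta}$. Since $\mu_0=\bar P_t^1(x,\cdot)$ and $\mu_t=\bar P_t^2(x,\cdot)$, this proves \eqref{eq:goal}.
\end{proof}

\appendix
\section{Appendix}
We give here the two remaining proofs.

\subsection{Proof of Lemma \ref{l:moments}}
\begin{proof}
We take $s=0$ and omit the conditioning. Point 1 is It\^o's formula applied to $f$ and $f^2$, whose drifts are bounded.

For point 2 we split the jumps of $L$ at the level $w$. A jump above $w$ occurs with probability at most $h\bar F(w)\le Ahw^{-r}$. The compensated jumps below $w$ give a martingale with second moment at most $Chw^{2-r}$. The square of the remaining drift is at most
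$$Ch^2\Big(\int_{w<|z|\le1}|z|F(dz)\Big)^2\le Ch^2\bar F(w)\le Chw^{2-r}.$$

For point 3 we split at the level $w/\ell$. A jump above it occurs with probability at most $h\bar F(w/\ell)$. If there is none, $X_t-X_0$ is the sum of a drift, bounded by $Ch\ell/w\le w/2$, and of a martingale. This martingale has jumps bounded by $Aw/\ell$ and predictable variation at most $Ch\le Cw^2/\ell^4$. By Bernstein's inequality, its supremum exceeds $w/2$ with probability at most $2e^{-\ell/C}\le h$. This proves the upper bound. The argument also covers the supremum over $t\le h$, and increments that start at a stopping time. Note that the bound is $o(1)$, since $h\bar F(w/\ell)\le A/\ell^2$.

Let $T$ be the first time at which $|\Delta L|>w\ell$. By the compensation formula and the upper bound,
$$\PP(T\le h,\ |X_{T-}-X_0|\le w)=\bar F(w\ell)\int_0^h\PP(T>t,\ |X_t-X_0|\le w)\,dt\ge\tfrac12h\bar F(w\ell).$$
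On this event $|\Delta X_T|>w\ell/A\ge3w$. Given $\F_T$, we also have $|X_h-X_T|\le w$ with probability at least $\frac12$. The lower bound follows. The positivity of $a$ has not been used, so these arguments apply to $L$ as well.
\end{proof}

\subsection{Proof of Lemma \ref{l:calib}}
\begin{proof}
For $w\in\mathcal W$ we write $M_w$, $\Psi_w$ and $\bar\psi_w$ for the quantities built with the level $w$. By A4, $M_w\ge\bar F(w\ell^3)\ge n^\epsilon$. The cardinality of $\mathcal W$ lies between $\log n/(C\log\ell)$ and $\log n$. The product of the ratios \eqref{eq:ratio} telescopes and is at most $n$, so the least of them is at most $\ell^C$.

By Lemma \ref{l:moments}, each increment exceeds $w/\ell^4$ with conditional probability at least $\pi:=h\bar F(w/\ell^3)/4$. Hence $\E[e^{-\mathcal N(w/\ell^4)}]\le e^{-n_0\pi/2}$, and $\mathcal N(w/\ell^4)\ge n_0\pi/4$ outside an event of probability at most $e^{-n_0\pi/4}$. The same lemma and Markov's inequality give $\mathcal N(w\ell^4)\le1+\bar F(w\ell^3)$ outside an event of probability at most $1/\ell$. A union bound over $\mathcal W$ shows that, with probability tending to $1$,
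$$M\lesssim1+\mathcal N(v/\ell^4)\lesssim1+\mathcal N(v\ell^4)\lesssim\bar F(v\ell^3).$$

The functions $\psi(y)$ and $y\psi'(y)$ are nonnegative, and they are $\gtrsim1$ for $2\le|y|\le n$. For $|s|\le\log(A\ell)$, Lemma \ref{l:moments} applied to $L$ then gives
\begin{equation}\label{eq:lowPsi}
\Psi(s)\wedge\Psi'(s)\gtrsim\PP(2Av\ell<|L_h|\le2)\ge\tfrac14h\bar F(v\ell^3)-Ch\gtrsim hM .
\end{equation}

Finally, we use \eqref{eq:exppsi} with $s=0$, the inequality $|\psi-\psi_\sigma|\le C\sigma1_{\{|y|>1\}}$, and the bound $\E_i[\psi(\Delta X_i/w)^2]\le ChM_w$ for the martingale part. For each $w\in\mathcal W$ we get
$$\E\Big|\bar\psi_w-\frac1{n_0}\sum_{i<n_0}\Psi_w(\log\gamma_{t_i})\Big|\lesssim h\sqrt{M_w}+\rho hM_w\lesssim n^{-\epsilon}hM_w .$$
By another union bound, with probability tending to $1$, $\bar\psi$ is within $n^{-\epsilon/2}hM$ of the interval $[\Psi(-\log A),\Psi(\log A)]$. By \eqref{eq:lowPsi} and continuity, $\bar\psi=\Psi(\tau)$ for some $\tau$ with $|\tau|\le1+\log A$. The bounds on $\bar\psi$ follow from \eqref{eq:QPsi} and \eqref{eq:lowPsi}.
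\end{proof}

\end{document}
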